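\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Frames, bases and corona factorization]{Frames and bases in Hilbert
C*-modules: the corona factorization property does not imply
$\omega$-comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countably generated Hilbert module over a unital C*-algebra always has a
standard normalized tight frame. It need not have an orthonormal basis, even if
its dimension is infinite with respect to every trace. Two regularity properties
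of the coefficient algebra limit this defect: the corona factorization property
and $\omega$-comparison. The second implies the first. We show that the converse
fails, both for commutative C*-algebras and for simple unital AH-algebras with a
unique trace. The examples rest on a weakly infinite-dimensional compact metric
space which carries a Hilbert bundle with infinite-dimensional fibres in which
every continuous section has a zero. This space is an $m$-C-space for every $m$,
but it is not a C-space.
\end{abstract}
\maketitle

This paper is concerned with the question of when the frames of a Hilbert
C*-module can be replaced by an orthonormal basis. M.~Frank and D.~R.~Larson
\cite{FL} introduced module frames as a substitute for bases, and they showed
that every countably generated Hilbert module $E$ over a unital C*-algebra $A$
has a standard normalized tight frame $\{x_j\}$. There is one evident obstruction
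to the existence of an infinite orthonormal basis. For a tracial state $\tau$ on
$A$ the number
\[
  \dim_\tau E=\sum_j \tau(\langle x_j,x_j\rangle)
\]
does not depend on the frame, and it has to be infinite. J.~Dixmier and A.~Douady
\cite{DD} proved that this is the only obstruction for $A={\rm C}(X)$ when $X$ is
a finite-dimensional compact metric space. They also proved that it is not the
only one when $X$ is the Hilbert cube.

Two conditions on $A$ are in common use to exclude such behaviour. The first is
the \emph{corona factorization property} of D.~Kucerovsky and P.~W.~Ng \cite{KN}.
It says that $E$ has an orthonormal basis as soon as some finite direct sum $E^m$
has one. In the language of \cite{FL}, a basis of $E$ exists whenever finitely
many normalized tight frames of $E$ have an orthonormal basis as their inner
direct sum. The property originates in the absorption theory of extensions. The
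second condition is \emph{$\omega$-comparison}, introduced by E.~Ortega,
F.~Perera and M.~R{\o}rdam \cite{OPR}. They proved that it implies the corona
factorization property. They also proved that it forces every $\sigma$-unital
hereditary subalgebra of $A\otimes{\mathbb K}$ without unital quotients and
bounded $2$-quasitraces to be stable, which is the C*-algebraic form of the
Dixmier--Douady theorem.

Whether the corona factorization property implies $\omega$-comparison was left
open in \cite{OPR}. J.~Bosa and H.~Petzka \cite{BP} separated the two conditions
for abstract Cuntz semigroups. For C*-algebras the question has, to our
knowledge, remained open. We answer it in the negative.
\begin{itemize}
\item[(a)] There is a simple separable unital AH-algebra $A$ with a unique
tracial state $\tau$ which has the corona factorization property and fails
$\omega$-comparison. It carries a countably generated Hilbert module $E$ with
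$\dim_\tau E=\infty$ which does not contain a single vector with
$\langle x,x\rangle=1$ (Theorem \ref{th-simple}).
\item[(b)] There is a compact metric space $X$ such that ${\rm C}(X)$ has the
corona factorization property and fails $\omega$-comparison. The space $X$ is
weakly infinite-dimensional and is not a C-space. It carries a Hilbert bundle
with infinite-dimensional fibres all of whose continuous sections vanish
somewhere (Corollary \ref{cor-comm}).
\end{itemize}
The dimension-theoretic part of (b) cannot be avoided. By Theorem \ref{th-chain},
a compact metric space over which ${\rm C}(X)$ has the corona factorization
property while the Dixmier--Douady theorem fails must be weakly
infinite-dimensional without being a C-space.

\smallskip
The main work is the construction of $X$. We start from a product of real
projective spaces and add countably many auxiliary coordinates. For every
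function $f$ in a countable dense family, and for every tuple of covers of a
certain fixed length, we reserve one new coordinate and a thin slab between two
level sets of $f$. Over this slab the new coordinate is required to name a member
of one of the covers which contains the point. This gives $X$ its covering
properties. Infinitely many slabs belong to each $f$, but they are disjoint, and
for this reason a single finite group can make all the choices belonging to $f$.
An argument of Borsuk--Ulam type then shows that the tautological bundles still
have no nowhere vanishing sections over $X$.

\smallskip
The paper is organized as follows. Section 1 fixes notation. Section 2 contains
the definitions of the two regularity properties and a sufficient condition for
the first. Section 3 relates them to dimension theory in the commutative case.
The space $X$ is constructed in Section 4, where its covering property is proved.
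Section 5 establishes the obstruction to the existence of sections. The simple
C*-algebra is built in Section 6. Some remarks and open problems conclude the
paper.

\smallskip
We now describe the earlier work on which we draw. The existence problem for
frames in arbitrary Hilbert modules, \cite[Problem 8.1]{FL}, was answered
negatively by H.~Li \cite{Li}. The algebras over which all modules have frames
were recently determined by M.~B.~Asadi and Z.~Hassanpour-Yakhdani \cite{AH}. All
modules considered here are countably generated, so frames are present and only
bases are in question. Lemma \ref{lem-basis} is a module version of the stability
criterion of J.~Hjelmborg and M.~R{\o}rdam \cite{HR}, and Proposition
\ref{prop-cfp} follows the reduction of the corona factorization property to a
comparison property in \cite{OPR}. The inductive system of Section 6 is of the
kind invented by J.~Villadsen \cite{Vi}. Characteristic classes were used by
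M.~R{\o}rdam \cite{Ro} to produce non-stable simple C*-algebras without bounded
traces. The polynomial in Lemma \ref{lem-BU} is of a type familiar from
equivariant index theory and hyperplane equipartitions \cite{FH,MVZ}.

D.~F.~Addis and J.~H.~Gresham \cite{AG} proved that C-spaces are weakly
infinite-dimensional, and the converse for compact metric spaces became a
standard problem. A counterexample was announced by P.~Borst in a preprint of
2005 \cite{Bo}; see the survey of V.~V.~Fedorchuk \cite{Fe}, where the
intermediate classes of $m$-C-spaces are also studied. We know Borst's work only
from secondary accounts and are not aware of a published proof. We make no use of
it, and we claim no priority for the bare existence of such a compactum. Our
application needs two stronger features, namely the $m$-C-property for all $m$
and an obstruction carried by vector bundles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
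\section{Preliminaries}

Throughout, $A$ is a unital C*-algebra. Hilbert $A$-modules are right modules,
with inner product linear in the second variable; we refer to \cite{La} for the
general theory. We write $l_2(A)$ for the standard module and ${\rm K}(E)$ for the
C*-algebra of ``compact'' operators on $E$. Orthonormal bases are always
understood to be countably infinite, so $E$ \emph{has an orthonormal basis} if
and only if $E\cong l_2(A)$. Kasparov's stabilization theorem \cite{Kas} states
that $E\oplus l_2(A)\cong l_2(A)$ for every countably generated $E$.

A \emph{unit vector} is an element $u$ with $\langle u,u\rangle=1$. If
$\langle v,v\rangle$ is invertible then $v\langle v,v\rangle^{-1/2}$ is a unit
vector. This happens in particular if $\|v-u\|<1$ for some unit vector $u$,
because then $\langle u,v\rangle$ is invertible and
$\langle v,u\rangle\langle u,v\rangle\leq\langle v,v\rangle$. Consequently, a
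countable direct sum of modules contains a unit vector only if one of its finite
partial sums does.

A standard normalized tight frame of $E$ is a sequence $\{x_j\}$ with
$\langle x,x\rangle=\sum_j\langle x,x_j\rangle\langle x_j,x\rangle$ in norm for
all $x\in E$. If $\{y_k\}$ is a second such frame and $\tau$ is a tracial state,
then $\sum_j\tau(\langle x_j,x_j\rangle)$ and $\sum_k\tau(\langle y_k,y_k\rangle)$
both equal $\sum_{j,k}\tau(\langle x_j,y_k\rangle\langle y_k,x_j\rangle)$. So
$\dim_\tau E$ is well defined. It is additive on countable direct sums, and it
equals $(\tau\otimes{\rm Tr})(q)$ for the range of a projection $q\in M_n(A)$.

\smallskip
For a countably generated module $E$ we fix a strictly positive element
$h\in{\rm K}(E)$. Its range is dense in $E$. For $0\leq\alpha<\beta$ let
$E(\alpha,\beta)$ be the closed linear span of the vectors $\varphi(h)y$, where
$y\in E$ and $\varphi$ is a continuous function vanishing outside
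$(\alpha,\beta)$. Disjoint intervals give orthogonal submodules. Let
$\psi_\beta$ be the function which equals $1$ on $[0,\beta]$, equals $0$ on
$[2\beta,\infty)$ and is linear in between. Then $\psi_\beta(h)$ is the identity
on $E(0,\beta)$. Since $\|\psi_\beta(h)h\|\leq2\beta$, we have
\begin{equation}\label{eq-psi}
  \lim_{\beta\to0}\|\psi_\beta(h)y\|=0\qquad(y\in E).
\end{equation}

If $X$ is a compact metrizable space, the countably generated Hilbert
${\rm C}(X)$-modules are the modules of continuous sections of separable Hilbert
bundles (continuous fields of Hilbert spaces) over $X$. Such a module contains a
unit vector exactly when the bundle has a nowhere vanishing continuous section.
We write $\Gamma(V)$ for the continuous sections of a vector bundle $V$, and $V^k$
for the direct sum of $k$ copies of $V$. We use two standard facts, see
\cite{Hu}.
\begin{itemize}
\item[(V1)] Over a finite complex of dimension $D$, a complex vector bundle $W$
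is isomorphic to a subbundle of $V$ whenever
${\rm rank}\,V-{\rm rank}\,W\geq D$.
\item[(V2)] If the top Stiefel--Whitney class of a real vector bundle is
non-zero, then every section has a zero. For a direct sum of real line bundles
this class is the product of their classes $w_1$, and $w_1$ is additive on tensor
products of line bundles.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic definitions and a criterion for bases}

\begin{definition}
The C*-algebra $A$ has the \emph{corona factorization property} if, for every
countably generated Hilbert $A$-module $E$ and every $m\geq1$, the relation
$E^m\cong l_2(A)$ implies $E\cong l_2(A)$.
\end{definition}

The usual definition \cite{KN} asks that every full projection $P$ in the
multiplier algebra $M(A\otimes{\mathbb K})$ be equivalent to $1$. The two
formulations agree. Indeed, $M(A\otimes{\mathbb K})$ is the algebra of
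adjointable operators on $l_2(A)$, and the countably generated modules are the
ranges $E$ of its projections $P$. Such a projection is full if and only if some
$E^m$ contains $l_2(A)$ as an orthogonal summand. By the stabilization theorem
this means $E^m\cong l_2(A)$.

\begin{definition}[\cite{OPR}]
The C*-algebra $A$ has \emph{$\omega$-comparison} if the following holds in its
Cuntz semigroup. If $x'\ll x$, and if for each $l\geq1$ there is $k$ with
$(k+1)x\leq ky_l$, then $x'\leq y_1+\dots+y_M$ for some $M$.
\end{definition}

We need only two facts about the Cuntz semigroup. The class of the unit satisfies
$[1]\ll[1]$, and on projections the order is Murray--von Neumann subequivalence
$\precsim$. Write $k\cdot q$ for the direct sum of $k$ copies of $q$. Then
$\omega$-comparison fails as soon as there are projections $q_1,q_2,\dots$ in
matrix algebras over $A$ such that
\begin{equation}\label{eq-fail}
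\begin{split}
 &\text{for each $l$ there is $k$ with }(k+1)\cdot1\precsim k\cdot q_l,\\
 &\text{but }1\not\precsim q_1\oplus\dots\oplus q_M\text{ for every }M.
\end{split}
\end{equation}

\begin{lemma}\label{lem-basis}
Each of the following conditions implies that a countably generated Hilbert
$A$-module $E$ has an orthonormal basis.
\begin{itemize}
\item[(i)] For every finite set $F\subset E$ and every $\varepsilon>0$ there is a
unit vector $x\in E$ with $\|\langle x,y\rangle\|<\varepsilon$ for all $y\in F$.
\item[(ii)] For every $\beta>0$ the submodule $E(0,\beta)$ contains a unit vector.
\end{itemize}
\end{lemma}

\begin{proof}
A unit vector $x\in E(0,\beta)$ satisfies
$\|\langle x,y\rangle\|\leq\|\psi_\beta(h)y\|$. So (ii) implies (i) by
(\ref{eq-psi}).

Assume (i) and let $y_1,y_2,\dots$ generate $E$. We choose an orthonormal
sequence $\{x_n\}$ with $\|\langle x_n,y_j\rangle\|\leq2^{-n}$ for $j\leq n$. To
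obtain $x_n$, take a unit vector which is almost orthogonal to
$x_1,\dots,x_{n-1},y_1,\dots,y_n$, subtract its components along
$x_1,\dots,x_{n-1}$, and normalize. By Bessel's inequality, the set of all $y$
for which $\sum_n\langle y,x_n\rangle\langle x_n,y\rangle$ converges in norm is a
closed submodule. It contains every $y_j$, so it is $E$. Hence the isometry
$l_2(A)\to E$ sending the standard basis to $\{x_n\}$ is adjointable, and its
range is an orthogonal summand. The complement is countably generated, and the
stabilization theorem gives $E\cong l_2(A)$.
\end{proof}

In particular, a countable direct sum of countably generated modules has an
orthonormal basis if infinitely many of the summands contain unit vectors.

\begin{definition}
We say that $A$ has the \emph{summation property} if the following holds for
every $m\geq1$. Let $\gamma_1,\gamma_2,\dots$ be positive elements of $M_m(A)$
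such that $\sum_{a=1}^m(\gamma_n)_{aa}$ is invertible for each $n$. Then there are
$k\geq1$ and columns $c_1,\dots,c_k\in A^m$ such that
$\sum_{n=1}^kc_n^*\gamma_nc_n$ is invertible.
\end{definition}

\begin{proposition}\label{prop-cfp}
The summation property implies the corona factorization property.
\end{proposition}

\begin{proof}
Let $E^m\cong l_2(A)$, and let $h$ act diagonally on $E^m$. We claim that for
each $\beta>0$ there are $\alpha\in(0,\beta)$ and $v\in E(\alpha,\beta)^m$ with
$\langle v,v\rangle$ invertible. A ``compact'' operator maps an orthonormal basis
to a null sequence, so there is a unit vector $u\in E^m$ with $\|hu\|<\beta/6$.
Since $0\leq1-\psi_{\beta/3}(s)\leq3s/\beta$, we get
$\|u-\psi_{\beta/3}(h)u\|<1/2$. By (\ref{eq-psi}) there is $\alpha\in(0,\beta/6)$
with $\|\psi_\alpha(h)u\|<1/2$. The vector
$v=(\psi_{\beta/3}-\psi_\alpha)(h)u$ lies in $E(\alpha,\beta)^m$ and satisfies
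$\|u-v\|<1$. This proves the claim.

Given $\beta$, we obtain numbers $\beta=\beta_1>\beta_2>\dots>0$ and vectors
$v_n=(v_{n,1},\dots,v_{n,m})\in E(\beta_{n+1},\beta_n)^m$ with
$\langle v_n,v_n\rangle$ invertible. Apply the summation property to the Gram
matrices $\gamma_n=(\langle v_{n,a},v_{n,a'}\rangle)_{a,a'}$, and put
$x=\sum_{n\leq k}\sum_av_{n,a}c_{n,a}$. Then $x\in E(0,\beta)$. Since the
submodules $E(\beta_{n+1},\beta_n)$ are mutually orthogonal,
$\langle x,x\rangle=\sum_nc_n^*\gamma_nc_n$, which is invertible. Lemma
\ref{lem-basis} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bases in Hilbert bundles and dimension theory}

In this section $X$ is a compact metrizable space. A \emph{disjoint refinement}
of a finite open cover $\{U_a\}$ is a family of pairwise disjoint open sets
$V_a\subset U_a$. The sets $V_a$ may be empty and need not cover $X$.

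\begin{definition}
The space $X$ is a \emph{C-space} if every sequence of finite open covers has a
sequence of disjoint refinements which together cover $X$. It is an
\emph{$m$-C-space} if this holds for all sequences of open covers with at most
$m$ members each. It is \emph{weakly infinite-dimensional} if for every sequence
of pairs $(F_j^-,F_j^+)$ of disjoint closed sets there are closed sets $S_j$
separating $F_j^-$ from $F_j^+$ with $\bigcap_jS_j=\emptyset$.
\end{definition}

By compactness, finitely many of the disjoint refinements will already cover $X$.

\begin{theorem}\label{th-chain}
Consider the following conditions.
\begin{itemize}
\item[(i)] $X$ is a C-space.
\item[(ii)] Every countably generated Hilbert ${\rm C}(X)$-module whose fibres
are all infinite-dimensional has an orthonormal basis.
\item[(iii)] $X$ is an $m$-C-space for every $m$.
\item[(iv)] ${\rm C}(X)$ has the corona factorization property.
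\item[(v)] $X$ is weakly infinite-dimensional.
\end{itemize}
Then {\rm (i)}$\Rightarrow${\rm (ii)}$\Rightarrow${\rm (iv)} and
{\rm (i)}$\Rightarrow${\rm (iii)}$\Rightarrow${\rm (iv)}$\Rightarrow${\rm (v)}.
Moreover, {\rm (iii)} implies that ${\rm C}(X)$ has the summation property.
\end{theorem}

The implication (i)$\Rightarrow$(ii) is in the spirit of the selection theorem
for C-spaces in \cite{GV}. The proof of (iv)$\Rightarrow$(v) adapts the example
of Dixmier and Douady.

\begin{proof}
The implications (i)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv) are clear.

Assume (iii), and let $\gamma_n\in M_m({\rm C}(X))$ be as in the summation
property. For each $n$ the sets $U_{n,a}=\{(\gamma_n)_{aa}>0\}$, $a\leq m$, cover
$X$. Take disjoint refinements $\{V_{n,a}\}_a$, $n\leq k$, which together cover
$X$. Let $c_{n,a}\geq0$ be a continuous function which is positive exactly on
$V_{n,a}$. By disjointness,
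\[
  \sum_{n\leq k}c_n^*\gamma_nc_n=\sum_{n\leq k}\sum_ac_{n,a}^2(\gamma_n)_{aa},
\]
and this function is strictly positive. So ${\rm C}(X)$ has the summation
property, and (iv) follows from Proposition \ref{prop-cfp}.

Assume (i), and let $E$ be as in (ii). In each fibre $h$ is an injective compact
operator on an infinite-dimensional space, so it has arbitrarily small positive
eigenvalues. By compactness of $X$, for each $\beta>0$ there are
$\alpha\in(0,\beta)$ and finitely many sections in $E(\alpha,\beta)$ without a
common zero. Repeating this gives numbers $\beta=\beta_1>\beta_2>\dots$ and such
a finite family of sections in each $E(\beta_{n+1},\beta_n)$. The computation of
the previous paragraph applies to their Gram matrices, now of varying size. It
yields a nowhere vanishing section in $E(0,\beta)$, and Lemma \ref{lem-basis}
gives (ii).

Finally assume (iv), and let pairs $(F_j^-,F_j^+)$ be given. Choose continuous
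real functions $f_j$ with $f_j=\pm1$ on $F_j^\pm$. Put
\[
  \phi_l=(f_{4l-3}+{\rm i}f_{4l-2},\,f_{4l-1}+{\rm i}f_{4l}):X\to{\mathbb C}^2,
  \qquad Z_l=\{|\phi_l|\geq1\}.
\]
Let $E_l$ be the module of all $x\in{\rm C}(X,{\mathbb C}^2)$ which are orthogonal
to $\phi_l$ at every point of $Z_l$. It contains the two sections
$(-\overline{\phi_{l,2}},\overline{\phi_{l,1}})$ and $(\max(1-|\phi_l|,0),0)$,
which have no common zero. So $E_l^2$ contains a unit vector, and
$(\bigoplus_lE_l)^2$ has an orthonormal basis. By (iv), some finite sum
$E_1\oplus\dots\oplus E_M$ contains a nowhere vanishing section $x$.

Let $\phi=(\phi_1,\dots,\phi_M)$ and $Z=Z_1\cup\dots\cup Z_M$. The maps
$(1-s)x+s\phi$, $0\leq s\leq1$, have no zero on $Z$: for $s>0$ and at a point of
$Z_l$, the inner product of the $l$-th component with $\phi_l$ is
$s|\phi_l|^2\neq0$. By Borsuk's homotopy extension theorem, $\phi|_Z$ extends to a
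continuous map $X\to{\mathbb C}^{2M}\setminus\{0\}$. Its $j$-th real coordinate
equals $\pm1$ on $F_j^\pm\subset Z$. The zero sets of its $4M$ real coordinates
are therefore separators with empty intersection. This proves (v).
\end{proof}

\begin{example}
Let $X=\prod_lS^2$ and let $L_l$ be the Hopf bundle of the $l$-th factor. The
Euler class of $L_1\oplus\dots\oplus L_M$ is non-zero for each $M$, so
$E=\bigoplus_l\Gamma(L_l)$ contains no unit vector. But every $L_l^2$ has a
nowhere vanishing section, so $E^2$ has an orthonormal basis. Here both
regularity properties fail together. To separate them we shall use line bundles
for which the number of sections needed to avoid a common zero tends to infinity,
and we shall modify the base space so that obstructions of bounded complexity
disappear.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the base space}\label{sec-space}

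Fix a sequence $k_1,k_2,\dots$ of positive integers, and put
\begin{equation}\label{eq-numbers}
  \kappa_l=2k_l,\qquad p_l=2^l\kappa_l,\qquad
  d_j=2^j(\kappa_1+\dots+\kappa_j).
\end{equation}
Let $B=\prod_{l\geq1}{\mathbb R}P^{p_l}$, and let $\xi_l$ be the pull-back to $B$
of the tautological real line bundle of the $l$-th factor.

\medskip\noindent\emph{The groups.}
Divide the positive integers into consecutive finite intervals $D_1,D_2,\dots$ in
such a way that every positive integer occurs infinitely often among the
cardinalities $|D_i|$. The group $G_i=\{\pm1\}^{D_i}$ acts freely on
\[
  Y_i=\prod_{j\in D_i}S^{d_j}
\]
by the antipodal maps of the factors. Cover $Y_i$ by finitely many open sets,
each disjoint from its non-trivial translates. Shrinking this cover and applying
Urysohn's lemma, we obtain a number $N_i$ and continuous functions
$\eta_{i,n}:Y_i\to[0,1]$, $1\leq n\leq N_i$, with the following properties.
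\begin{itemize}
\item[(E1)] For all $u\in Y_i$ and all $n$, there is at most one $g\in G_i$ with
$\eta_{i,n}(gu)\neq0$.
\item[(E2)] For every $u\in Y_i$ there is $n$ with $\eta_{i,n}(u)=1$.
\end{itemize}

\medskip\noindent\emph{The ambient space.}
Fix a map $t\mapsto i(t)$ of the positive integers to themselves which takes every
value infinitely often. For $i=i(t)$ let
\[
  K_t=\bigl\{z:\{1,\dots,N_i\}\times G_i\to[0,1]\ :\
  z(n,g)\,z(n,g')=0\text{ for all $n$ and all }g\neq g'\bigr\}.
\]
This is a compact subset of a finite-dimensional cube, and it contains $0$. Put
\[
  \Omega=B\times\prod_{t\geq1}K_t .
\]
Points of the compact metrizable space $\Omega$ are written
$\omega=(b,z_1,z_2,\dots)$. A function on $\Omega$, or a subset of $\Omega$, is
\emph{determined before $t$} if it depends only on $(b,z_1,\dots,z_{t-1})$. It is
\emph{finitely determined} if this holds for some $t$.

The finitely determined continuous functions are dense in the separable space
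${\rm C}(\Omega,{\mathbb R})$. We can therefore choose finitely determined
functions $f_i\in{\rm C}(\Omega,{\mathbb R})$ such that, for every $r\geq1$, the
set $\{f_i:|D_i|=r\}$ is dense.

Take a countable base of $\Omega$ consisting of finitely determined open sets. Let
$\mathcal C$ be the family of all finite unions of their closures, including the
empty set. It is a countable family of finitely determined closed sets. By
compactness, for every finite open cover $\{U_a\}$ of $\Omega$ there are sets
$C_a\in\mathcal C$ with $C_a\subset U_a$ which still cover $\Omega$.

\medskip\noindent\emph{The tasks.}
A \emph{task of type $i$} is a family $(C_{n,g})$ in $\mathcal C$, indexed by
$1\leq n\leq N_i$ and $g\in G_i$, such that $\bigcup_gC_{n,g}=\Omega$ for each
$n$. There are countably many tasks of each type. Assign to every task of type $i$
an index $t$ with $i(t)=i$, different tasks receiving different indices. Choose
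$t$ so large that $f_i$ and all sets of the task are determined before $t$. The
indices used are called \emph{active}, and the task with index $t$ is written
$(C^t_{n,g})$.

Finally choose pairwise disjoint open intervals $J_t\subset(0,1)$, non-empty open
intervals $J'_t\subset J_t$, and continuous functions
$\chi_t:{\mathbb R}\to[0,1]$ which equal $1$ on $J_t'$ and vanish outside $J_t$.

\begin{definition}
For an active index $t$ consider the following condition on $\omega\in\Omega$:
\begin{equation}\label{eq-cond}
  f_{i(t)}(\omega)\in J_t'\quad\Longrightarrow\quad
  z_t(n,g)=1\text{ and }\omega\in C^t_{n,g}\text{ for some }(n,g).
\end{equation}
Let $X_T$ be the set of points satisfying (\ref{eq-cond}) for all active
$t\leq T$, with $X_0=\Omega$, and let $X=\bigcap_TX_T$.
\end{definition}

Each condition (\ref{eq-cond}) defines a finite union of closed sets. Thus the
$X_T$ form a decreasing sequence of compact sets, and $X_T$ is determined before
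$T+1$.

\begin{lemma}\label{lem-level}
Let $i\geq1$, and let ${\mathcal U}_1,\dots,{\mathcal U}_{N_i}$ be open covers of
$X$ with at most $|G_i|$ members each. Then there is $s\in(0,1)$ such that the
level set $\{\omega\in X:f_i(\omega)=s\}$ is covered by disjoint refinements of
${\mathcal U}_1,\dots,{\mathcal U}_{N_i}$.
\end{lemma}

\begin{proof}
Adding empty sets, write ${\mathcal U}_n=\{U_{n,g}:g\in G_i\}$. For each $n$ the
sets $U_{n,g}\cup(\Omega\setminus X)$ form an open cover of $\Omega$. Hence there
is an active $t$ with $i(t)=i$ and $C^t_{n,g}\cap X\subset U_{n,g}$ for all $n$
and $g$. Take any $s\in J_t'$ and put
\[
  V_{n,g}=\{\omega\in U_{n,g}:z_t(n,g)>0\}.
\]
These sets are open in $X$. For fixed $n$ they are pairwise disjoint, by the
definition of $K_t$. By (\ref{eq-cond}) they cover the level set.
\end{proof}

\begin{proposition}\label{prop-mC}
The space $X$ is an $m$-C-space for every $m$.
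\end{proposition}

\begin{proof}
Let ${\mathcal U}_0,{\mathcal U}_1,\dots$ be open covers of $X$ with at most $m$
members each. Write ${\mathcal U}_0=\{U_1,\dots,U_m\}$ and choose closed sets
$F_a\subset U_a$ which cover $X$. Fix $r$ with $2^r\geq m$. For each $a$, Urysohn's
lemma and density provide an index $i_a$ with $|D_{i_a}|=r$ such that
\[
  f_{i_a}<0\text{ on }F_a,\qquad f_{i_a}>1\text{ on }X\setminus U_a .
\]
Select $m$ disjoint blocks from ${\mathcal U}_1,{\mathcal U}_2,\dots$, the $a$-th
block consisting of $N_{i_a}$ covers. By Lemma \ref{lem-level}, disjoint
refinements of the covers in the $a$-th block cover a level set
$S_a=\{\omega\in X:f_{i_a}(\omega)=s_a\}$ with $0<s_a<1$. The sets
\[
  V_a=\{\omega\in X:\ f_{i_a}(\omega)<s_a,\
       f_{i_{a'}}(\omega)>s_{a'}\text{ for all }a'<a\}
\]
form a disjoint refinement of ${\mathcal U}_0$. Let $\omega\in X$ lie in no $S_a$.
It belongs to some $F_a$, so there is a least $a$ with $f_{i_a}(\omega)<s_a$, and
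then $\omega\in V_a$. Hence the chosen refinements cover $X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The obstruction to sections}

We now show that $X$ retains enough of the topology of $B$. The key is the
following lemma, and it is here that the disjointness of the intervals $J_t$ is
used. Fix $T\geq1$, let $\nu$ be the maximum of $i(1),\dots,i(T)$, and let
$R=\max D_\nu$. Put
\[
  Y=Y_1\times\dots\times Y_\nu=\prod_{j=1}^RS^{d_j},\qquad
  G=G_1\times\dots\times G_\nu=\{\pm1\}^R .
\]
Points of $Y$ are written $u=(u_1,\dots,u_\nu)$ with $u_i\in Y_i$.

\begin{lemma}[every orbit meets $X_T$]\label{lem-orbit}
There is a continuous map $\Psi:B\times Y\to\Omega$, preserving the
$B$-coordinate, such that for every $(b,u)\in B\times Y$ there is $g\in G$ with
$\Psi(b,gu)\in X_T$.
\end{lemma}

\begin{proof}
Define $\Psi(b,u)=(b,z_1,z_2,\dots)$ recursively. Put $z_t=0$ if $t$ is not active
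or if $t>T$. For an active $t\leq T$ with $i(t)=i$, put
\begin{equation}\label{eq-Psi}
  z_t(n,g)=\chi_t\bigl(f_i(b,z_1,\dots,z_{t-1})\bigr)\,\eta_{i,n}(gu_i).
\end{equation}
This makes sense because $f_i$ is determined before $t$, and $z_t\in K_t$ by (E1).
The map $\Psi$ is continuous.

Fix $b$ and a $G$-orbit in $Y$. We show by induction on $t\leq T$ that the orbit
contains a point $u$ with $\Psi(b,u)\in X_t$. For $t=0$ there is nothing to prove.
Suppose that $\omega=\Psi(b,u)=(b,z_1,z_2,\dots)$ lies in $X_{t-1}$, and let
$i=i(t)$. If $t$ is not active, or if $f_i(\omega)\notin J_t'$, then
$\omega\in X_t$ already. So let $t$ be active and $f_i(\omega)\in J_t'$.

By (E2) there is $n$ with $\eta_{i,n}(u_i)=1$. Since the sets $C^t_{n,g}$,
$g\in G_i$, cover $\Omega$, there is $g\in G_i$ with $\omega\in C^t_{n,g}$. Let
$u'$ be obtained from $u$ by replacing $u_i$ with $gu_i$, and write
$\omega'=\Psi(b,u')=(b,z_1',z_2',\dots)$.

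We claim that $z_s'=z_s$ for all $s<t$. Suppose this is known for the indices
below $s$. If $s$ is not active, or if $i(s)\neq i$, the equality is immediate
from the definition. If $s$ is active and $i(s)=i$, then $f_i$ is determined
before $s$, so
\[
  f_i(b,z_1',\dots,z_{s-1}')=f_i(b,z_1,\dots,z_{s-1})=f_i(\omega)\in J_t .
\]
As $J_s$ and $J_t$ are disjoint, $\chi_s$ vanishes at this value, and
(\ref{eq-Psi}) gives $z_s'=0=z_s$. This proves the claim.

The function $f_i$ and the sets $X_{t-1}$ and $C^t_{n,g}$ are determined before
$t$. Hence $f_i(\omega')=f_i(\omega)\in J_t'$ and
$\omega'\in X_{t-1}\cap C^t_{n,g}$. Since $g^2=1$, formula (\ref{eq-Psi}) gives
$z_t'(n,g)=\eta_{i,n}(g^2u_i)=1$. Thus $\omega'\in X_t$.
\end{proof}

\begin{lemma}\label{lem-BU}
Let $M\geq1$ and $V=\xi_1^{\kappa_1}\oplus\dots\oplus\xi_M^{\kappa_M}$. Let
$\sigma$ be a continuous section of the pull-back of $V$ to $B\times Y$. Then
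there is $(b,u)$ such that $\sigma(b,gu)=0$ for all $g\in G$.
\end{lemma}

\begin{proof}
Fixing the remaining coordinates, we may replace $B$ by
$B_M=\prod_{l\leq M}{\mathbb R}P^{p_l}$. For $I\subset\{1,\dots,R\}$ let
$\epsilon_I(g)=\prod_{j\in I}g_j$, where $g_j$ is the $j$-th sign of
$g\in\{\pm1\}^R$. Put
\[
  \sigma_I(b,u)=\sum_{g\in G}\epsilon_I(g)\,\sigma(b,gu)\in V_b .
\]
By Fourier inversion on $G$, it suffices to find a common zero of all $\sigma_I$.
We have $\sigma_I(b,gu)=\epsilon_I(g)\sigma_I(b,u)$. So $\sigma_I$ is a section of
$V\otimes\lambda_I$ over
\[
  B_M\times Y/G=\prod_{l\leq M}{\mathbb R}P^{p_l}\times
  \prod_{j\leq R}{\mathbb R}P^{d_j},
\]
where $\lambda_I$ is the tensor product of the tautological bundles of the factors
${\mathbb R}P^{d_j}$ with $j\in I$. The mod $2$ cohomology ring of this space is
\[
  {\mathbb F}_2[x_1,\dots,x_M,y_1,\dots,y_R]\big/\bigl(x_l^{p_l+1},y_j^{d_j+1}\bigr).
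\]
By (V2) it suffices to show that the top Stiefel--Whitney class of
$\bigoplus_IV\otimes\lambda_I$ is non-zero. This class is represented by the
polynomial
\[
  w=\prod_{l\leq M}\ \prod_{I}\Bigl(x_l+\sum_{j\in I}y_j\Bigr)^{\kappa_l}.
\]

Order the monomials lexicographically, with the variables ranked as
$y_1<x_1<y_2<x_2<\cdots$. The leading monomial of a product is the product of the
leading monomials. The leading monomial of $x_l+\sum_{j\in I}y_j$ is $x_l$ if
$I\subset\{1,\dots,l\}$, and it is $y_{\max I}$ otherwise. There are
$2^{\min(l,R)}$ sets $I$ of the first kind, and $2^{j-1}$ sets with $\max I=j$. By
(\ref{eq-numbers}), in the leading monomial of $w$ the exponent of $x_l$ is
therefore
\[
  2^{\min(l,R)}\kappa_l\leq p_l,
\]
and the exponent of $y_j$ is
\[
  2^{j-1}\sum_{l<j,\ l\leq M}\kappa_l\leq d_j .
\]
This monomial does not belong to the ideal $(x_l^{p_l+1},y_j^{d_j+1})$. The ideal
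is generated by monomials, so $w$ does not belong to it either.
\end{proof}

\begin{theorem}\label{th-space}
For every sequence $k_1,k_2,\dots$ of positive integers there are a non-empty
compact metrizable space $X$ and complex line bundles $L_1,L_2,\dots$ over $X$
with the following properties.
\begin{itemize}
\item[(i)] $X$ is an $m$-C-space for every $m$.
\item[(ii)] For each $M$, the bundles $L_1,\dots,L_M$ are pulled back along one
map from $X$ to a finite complex.
\item[(iii)] For each $M$, every continuous section of
$L_1^{k_1}\oplus\dots\oplus L_M^{k_M}$ has a zero.
\end{itemize}
\end{theorem}

\begin{proof}
Let $X$ be the space of Section \ref{sec-space}, and let $L_l$ be the pull-back of
$\xi_l\otimes_{\mathbb R}{\mathbb C}$ along the projection $X\to B$. Then (i) is
Proposition \ref{prop-mC}, and (ii) is clear.

As a real bundle, $L_1^{k_1}\oplus\dots\oplus L_M^{k_M}$ is the pull-back of the
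bundle $V$ of Lemma \ref{lem-BU}. Let $s$ be a continuous section over $X$. Since
$V$ is a summand of a trivial bundle, Tietze's theorem extends $s$ to a section
over $\Omega$. Fix $T$, and apply Lemma \ref{lem-BU} to $\sigma=s\circ\Psi$, with
$\Psi$ from Lemma \ref{lem-orbit}. We obtain $(b,u)$ such that $s$ vanishes at all
the points $\Psi(b,gu)$, and one of these points lies in $X_T$. Thus the closed
zero set of $s$ meets every $X_T$. By compactness it meets $X$. This proves (iii)
and shows that $X$ is not empty.
\end{proof}

\begin{corollary}\label{cor-comm}
There is a compact metrizable space $X$ with the following properties.
\begin{itemize}
\item[(i)] ${\rm C}(X)$ has the corona factorization property, but it does not
have $\omega$-comparison.
\item[(ii)] There is a countably generated Hilbert ${\rm C}(X)$-module $E$ with
infinite-dimensional fibres in which every section has a zero. No finite direct
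sum $E^m$ has an orthonormal basis.
\item[(iii)] $X$ is weakly infinite-dimensional, and it is an $m$-C-space for
every $m$, but it is not a C-space.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{th-space} with $k_l=2$. By Theorem \ref{th-chain}, ${\rm C}(X)$
has the corona factorization property and $X$ is weakly infinite-dimensional. Let
$q_l$ be a projection with range $L_l^2$. The first line of (\ref{eq-fail})
follows from (V1) and Theorem \ref{th-space}(ii), and the second from Theorem
\ref{th-space}(iii). This proves (i).

The module $E=\bigoplus_l\Gamma(L_l)$ contains no unit vector, because none of its
finite partial sums does. By the corona factorization property no $E^m$ has an
orthonormal basis. Finally, the existence of $E$ and Theorem \ref{th-chain} show
that $X$ is not a C-space.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
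\section{A simple C*-algebra}

We use the freedom in the choice of the multiplicities $k_l$ to transfer the
example to a simple C*-algebra. By an AH-algebra we mean an inductive limit of
algebras of continuous endomorphisms of vector bundles over compact metrizable
spaces.

\begin{theorem}\label{th-simple}
There is a simple separable unital AH-algebra $A$ with a unique tracial state
$\tau$ such that:
\begin{itemize}
\item[(i)] $A$ has the corona factorization property;
\item[(ii)] $A$ does not have $\omega$-comparison;
\item[(iii)] there is a countably generated Hilbert $A$-module $E$ with
$\dim_\tau E=\infty$ which contains no unit vector, and no finite direct sum $E^m$
has an orthonormal basis.
\end{itemize}
\end{theorem}

\begin{proof}
Take $X$ and $L_l$ from Theorem \ref{th-space} with $k_l=(l+1)2^l$, and equip the
$L_l$ with Hermitian metrics. Choose a sequence $\omega_1,\omega_2,\dots$ in $X$
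every tail of which is dense. Let $W_1$ be the trivial line bundle. Given $W_j$,
let $H_j$ be its fibre at $\omega_j$, and put
\[
  W_{j+1}=W_j\oplus(H_j\otimes L_j).
\]
Then $W_j$ has rank $2^{j-1}$. Put $A_j=\Gamma({\rm End}\,W_j)$, and define unital
embeddings
\[
  \varphi_j:A_j\to A_{j+1},\qquad
  \varphi_j(a)=a\oplus\bigl(a(\omega_j)\otimes1_{L_j}\bigr).
\]
Let $A$ be the inductive limit. For $K\geq j$ we have
\begin{equation}\label{eq-dec}
  W_K=W_j\oplus\bigoplus_{l=j}^{K-1}(H_l\otimes L_l).
\end{equation}
Write $a^{(l)}$ for the image of $a\in A_j$ in $A_l$. Then $a^{(K)}$ acts on $W_j$
as $a$, and on $H_l\otimes L_l$ as $a^{(l)}(\omega_l)\otimes1$. The same notation
is used for matrices over $A_j$.

\smallskip\noindent\emph{Simplicity and the trace.}
A non-zero $a\in A_j$ is non-zero at $\omega_l$ for some $l\geq j$. Then
$a^{(l+1)}$ vanishes nowhere, so it is full in $A_{l+1}$. Hence $A$ is simple.
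Each $A_j$ has tracial states, and so $A$ has one. Let ${\rm tr}$ be the normalized
trace in the fibres. Every tracial state of $A_K$ is the integral of ${\rm tr}$
against a probability measure on $X$. By (\ref{eq-dec}), the function
${\rm tr}\,a^{(K)}$ is the sum of $2^{j-K}{\rm tr}\,a$ and a constant. Two tracial
states of $A$ therefore differ at $a$ by at most $2^{j-K+1}\|a\|$ for every $K$, so
they coincide.

\smallskip\noindent\emph{Proof of} (i).
By Proposition \ref{prop-cfp} it suffices to verify the summation property. Let
$\gamma_n\in M_m(A)$ be positive with $\sum_a(\gamma_n)_{aa}$ invertible. We first
reduce to the case in which each $\gamma_n$ belongs to a finite stage. Choose a
positive $\gamma_n'\in M_m(A_{j_n})$ with $\|\gamma_n-\gamma_n'\|<\varepsilon_n$.
By \cite[Lemma 2.2]{KR}, the element $(\gamma_n'-\varepsilon_n)_+$ has the form
$r_n^*\gamma_nr_n$ with $r_n\in M_m(A)$. For small $\varepsilon_n$ the sum of its
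diagonal entries is invertible. If columns $c_n$ work for these new matrices, then
the columns $r_nc_n$ work for the original ones. So we may assume that
$\gamma_n\in M_m(A_{j_n})$.

Fix $j\geq j_1,\dots,j_m$. In the decomposition (\ref{eq-dec}) we shall treat the
summand $W_j$ by means of the $\gamma_n$ with $n>m$, and all remaining summands by
means of $\gamma_1,\dots,\gamma_m$.

Let $e$ be the inclusion of the trivial line bundle $W_1$ into $W_K$. For
$K\geq j_n$ the matrix
\[
  \delta_n=\bigl(e^*(\gamma_n^{(K)})_{aa'}\,e\bigr)_{a,a'}\in M_m({\rm C}(X))
\]
does not depend on $K$. It is positive, and the sum of its diagonal entries is
strictly positive. Choose bundle maps $\iota_1,\dots,\iota_q$ from $W_j$ to $W_1$
with $\sum_p\iota_p^*\iota_p=1_{W_j}$. By Theorem \ref{th-chain}, ${\rm C}(X)$ has
the summation property. Applying it $q$ times, we find disjoint finite sets
$I_1,\dots,I_q$ of integers larger than $m$, and columns $c_n'\in{\rm C}(X)^m$,
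such that all the functions
\[
  \rho_p=\sum_{n\in I_p}(c_n')^*\delta_nc_n'
\]
are strictly positive. Choose $K$ larger than $j$ and than all $j_n$ with
$n\in\bigcup_pI_p$, and extend each $\iota_p$ by zero to $W_K$. For $n\in I_p$ let
$c_n\in A_K^m$ be the column with entries $e\,c_{n,a}'\,\iota_p$. Then
\begin{equation}\label{eq-first}
  \sum_p\sum_{n\in I_p}c_n^*\gamma_n^{(K)}c_n=\sum_p\rho_p\,\iota_p^*\iota_p .
\end{equation}
This endomorphism is invertible on $W_j$ and zero on the orthogonal complement of
$W_j$.

Now let $j\leq l<K$ and $n\leq m$. The positive operator
$\gamma_n^{(l)}(\omega_l)$ on $H_l^m$ has $m$ diagonal blocks whose sum is
invertible. So its rank is at least $(\dim H_l)/m$. Hence $H_l$ embeds linearly in
the direct sum of the ranges of the $m$ operators
$\gamma_n^{(l)}(\omega_l)^{1/2}$, $n\leq m$. Lifting such an embedding, we obtain
linear maps $c_{n,l}:H_l\to H_l^m$ for which
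\[
  \sum_{n\leq m}c_{n,l}^*\,\gamma_n^{(l)}(\omega_l)\,c_{n,l}
\]
is invertible. For $n\leq m$ put
$c_n=0\oplus\bigoplus_{l=j}^{K-1}(c_{n,l}\otimes1_{L_l})\in A_K^m$. Then
$\sum_{n\leq m}c_n^*\gamma_n^{(K)}c_n$ is zero on $W_j$ and invertible on its
complement. Adding (\ref{eq-first}), and putting $c_n=0$ for unused indices, we
obtain an invertible element of $A_K$. This proves (i).

\smallskip\noindent\emph{Proof of} (ii) \emph{and} (iii).
A projection in $M_n(A_j)$ has a subbundle of $W_j^n$ as its range. Since $W_j$
contains a trivial line bundle, every vector bundle over $X$ occurs in this way.
Subequivalence of projections corresponds to embedding of bundles. If a projection
has range $V$, then its image under $\varphi_j$ has range isomorphic to
$V\oplus L_j^{{\rm rank}\,V}$.

Let $q_l$ be a projection over $A_l$ with range $L_l^{2^l}$. Its rank is twice the
rank of $W_l$, so $(\tau\otimes{\rm Tr})(q_l)=2$. The ranks of $k\cdot q_l$ and
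$(k+1)\cdot1_{A_l}$ differ by $(k-1)2^{l-1}$. By Theorem \ref{th-space}(ii) and
(V1), we have $(k+1)\cdot1\precsim k\cdot q_l$ for large $k$.

Suppose that $1\precsim q_1\oplus\dots\oplus q_M$ over $A$. Then this relation
holds over $A_K$ for some $K>M$. The projection $q_l^{(j)}$ has rank $2^j$, so the
range of $q_l^{(K)}$ is isomorphic to
\[
  L_l^{2^l}\oplus\bigoplus_{j=l}^{K-1}L_j^{2^j}.
\]
The range of $(q_1\oplus\dots\oplus q_M)^{(K)}$ is thus a direct sum of the bundles
$L_j$, $j<K$, in which $L_j$ occurs at most $2^j+j2^j=k_j$ times. By assumption
this range contains a copy of $W_K$, and hence a trivial line bundle. This
contradicts Theorem \ref{th-space}(iii). So (\ref{eq-fail}) holds, and (ii)
follows.

Let $E$ be the direct sum of the Hilbert $A$-modules defined by the projections
$q_l$. Then $\dim_\tau E=\sum_l2=\infty$. A unit vector in $E$ would give a unit
vector in a finite partial sum, that is, $1\precsim q_1\oplus\dots\oplus q_M$. So
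there is none. By (i), no $E^m$ has an orthonormal basis.
\end{proof}

The corona factorization property therefore also fails to imply the stability
criterion which \cite{OPR} derives from $\omega$-comparison.

\begin{corollary}
For $A$ and $E$ as above, $D={\rm K}(E)$ is a simple non-unital hereditary
subalgebra of $A\otimes{\mathbb K}$ without non-zero bounded traces. Although $A$
has the corona factorization property, none of the algebras $M_m(D)$ is stable.
\end{corollary}

\begin{proof}
By the stabilization theorem, $D$ is a corner of $A\otimes{\mathbb K}$, so it is
simple. It has an approximate unit formed by the partial sums of mutually
orthogonal non-zero projections $P_l$, with $P_l$ equivalent to $q_l$. Hence it is
not unital. Choose $c$ with $q_1\precsim c\cdot1$. By (\ref{eq-fail}), for each $l$
there is $k$ with $(k+1)\cdot q_1\precsim ck\cdot q_l$. A bounded positive trace
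$\rho$ on $D$ thus satisfies $\rho(P_l)\geq\rho(P_1)/c$ for all $l$. This forces
$\rho(P_1)=0$, and $\rho=0$ by simplicity.

Suppose that $M_m(D)={\rm K}(E^m)$ is stable. Then its multiplier algebra contains
a sequence of isometries whose range projections sum strictly to $1$. So $E^m$ is
isomorphic to the direct sum of countably many copies of itself. By
(\ref{eq-fail}) some finite direct sum of copies of $E$ contains a unit vector.
Lemma \ref{lem-basis} now gives $E^m\cong l_2(A)$, contrary to Theorem
\ref{th-simple}(iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks}

The proof of Proposition \ref{prop-mC} gives a uniform statement. The number of
covers which have to be refined depends only on $m$ and on the first cover, and
not on the remaining ones. In particular, every pair of disjoint closed subsets of
$X$ has a number $N$ with the following property: together with any $N$ further
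pairs it admits separators with empty intersection. Even this strong form of weak
infinite-dimensionality does not suffice for the Dixmier--Douady theorem.

In Theorem \ref{th-chain}, Corollary \ref{cor-comm} shows that neither (iii) nor
(iv) implies (ii) or (i). We have not decided whether (v) implies (iv), or whether
(ii) implies (i).

\begin{problem}
Does ${\rm C}(X)$ have the corona factorization property for every weakly
infinite-dimensional compact metric space $X$? Is $X$ a C-space if every separable
Hilbert bundle over $X$ with infinite-dimensional fibres is trivial?
\end{problem}

The connecting maps in Section 6 twist the point evaluations by line bundles. This
is what preserves the obstruction. In \cite{Vi} the same device produces higher
stable rank, and our method does not address the following question.

\begin{problem}
Are the corona factorization property and $\omega$-comparison equivalent for
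simple C*-algebras of stable rank one, or for those of real rank zero?
\end{problem}

\end{document}
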